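# Resource Theory of Imaginarity: Optimal Assistance with Two-Way Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** In assisted imaginarity distillation, Alice helps Bob, who is limited to real operations, to obtain a state with complex amplitudes. Exact solutions are known for two-qubit states and for pure states, in both cases with communication from Alice to Bob only. Here we allow arbitrary classical communication. For pure states of any dimension we determine every ensemble that Bob can prepare. The answer depends only on the largest eigenvalue of the real part of his reduced state, and two messages suffice. The optimal success probability exceeds the known one-way value by a factor of up to two, and a qubit–qutrit state attains this factor. For mixed states, the assisted fidelity equals the optimal probability of locally distinguishing the state from its partial transpose. This gives a closed formula whenever Bob holds a qubit. For general mixed states, no fixed number of messages suffices and the assisted fidelity is NP-hard to compute.

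## I. Introduction

Whether quantum theory needs complex numbers is an old question [1]. A complex system can be simulated by a real one with an extra qubit [2], yet the two theories make different predictions in networks [3]. The resource theory of imaginarity [4–6] quantifies the difference by treating real states and real operations as free.

Wu *et al.* [7] introduced a distributed version of this theory, in which an unrestricted Alice helps a restricted Bob. They found the optimal distillation fidelity for two-qubit states, the optimal conversion probabilities for pure states, and a general upper bound in the form of a semidefinite program (SDP). Both exact solutions are derived for a single message from Alice to Bob. The later work known to us applies the two-qubit formula to particular models [8, 9] or gives general bounds for networks with several resources [10].

For pure states one might expect a single message to be enough, as it is in entanglement theory [11]. In this work we show that it is not, and we solve the pure-state problem for arbitrary communication (Theorem 3). The optimal protocol starts with a measurement by Bob and can double the success probability of Ref. [7] (Theorem 5). For mixed states we identify distillation with a state discrimination task (Theorem 1), and extend the two-qubit formula to any dimension on Alice's side and any number of messages (Theorem 2). Finally, we show that general mixed states have no comparably simple solution (Theorem 6).

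## II. Resource theory of imaginarity

All systems are finite dimensional and have a fixed basis. A state is *real* if $\rho=\rho^T$, and we write $\operatorname{Re}\rho=(\rho+\rho^T)/2$. An operation is real if it has real Kraus operators. The maximally imaginary states are $|\hat\pm\rangle=(|0\rangle\pm i|1\rangle)/\sqrt2$, with projectors $\pi_\pm$. They are exchanged by the real unitary $\sigma_z$, and either one is called an *imbit*.

Let $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$. The geometric measure and the concurrence of imaginarity are

$$
\mathscr I_g(\rho)=\frac{1-\sqrt{F(\rho,\rho^T)}}{2},\qquad
\mathscr I_c(\rho)=\max\Big\{0,\lambda_1-\sum_{j>1}\lambda_j\Big\}. \tag{1}
$$

Here $\lambda_1\ge\lambda_2\ge\dots$ are the singular values of $V^TV$, for any $V$ with $VV^\dagger=\rho$. We use four published facts. The first three are from Ref. [6] and the last is from Ref. [12].

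* **(F1)** $\mathscr I_g(\sigma)=1-\max_\tau F(\sigma,\tau)$, where $\tau$ runs over real states.
* **(F2)** A pure state $\chi$ can be converted with certainty into a state $\sigma$ by a real operation whenever $\mathscr I_g(\sigma)\le\mathscr I_g(\chi)$.
* **(F3)** Let $\mathscr I_g(\sigma)=\sin^2\beta$ with $\beta\in[0,\pi/4]$, and let $\gamma=\arccos\sqrt f$. The minimum of $\mathscr I_g(\sigma')$ over states with $F(\sigma,\sigma')\ge f$ is $\sin^2\max\{\beta-\gamma,0\}$.
* **(F4)** $\mathscr I_c(\rho)=\min\sum_jp_j|\langle\phi_j^*|\phi_j\rangle|$, where the minimum is over pure-state decompositions of $\rho$.

## III. Bipartite imaginarity theory

In a protocol of *local quantum-real operations and classical communication* (LQRCC) [7], Alice applies arbitrary instruments, Bob applies real ones, and they exchange finitely many classical messages. The *pattern* $\mathcal C$ of a protocol is the list of directions in which its messages travel.

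A mixture of products $\rho^A\otimes\tau^B$ with $\tau^B$ real is called *quantum-real* (QR). We call an instrument from $AB$ to an output system of Bob *non-generating* if each of its maps sends QR states to real matrices. Every LQRCC protocol with output on Bob's side is non-generating, and so is every limit of such protocols.

The assisted fidelity of imaginarity is

$$
F_{\mathcal C}(\rho^{AB})=\sup_\Lambda\,\langle\hat+|\Lambda(\rho^{AB})|\hat+\rangle ,
$$

where $\Lambda$ runs over LQRCC channels with pattern $\mathcal C$ whose output is a qubit of Bob. We write $F_\to$ for one message from Alice to Bob, which is the quantity studied in Ref. [7], and $F_\leftrightarrow$ for the supremum over all patterns.

For a Hermitian operator $X$, define

$$
\|X\|_{\mathcal C}=\sup\operatorname{Tr}[X(E_+-E_-)].
$$

The supremum is over measurements $\{E_+,E_-\}$ that can be implemented by ordinary local operations and classical communication (LOCC) with pattern $\mathcal C$, with Bob naming the outcome. Here both parties may use complex operations. Without a restriction on the pattern, this is the LOCC norm of Ref. [13].

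**Theorem 1.** *For every state $\rho^{AB}$ and every pattern $\mathcal C$,*

$$
F_{\mathcal C}(\rho^{AB})=\frac12+\frac14\,\big\|\rho-\rho^{T_B}\big\|_{\mathcal C}. \tag{2}
$$

The proof is in Appendix A. The right-hand side is Helstrom's expression for discriminating $\rho$ from $\rho^{T_B}$ by LOCC, and it remains well defined when $\rho^{T_B}$ is not positive.

Equation (2) extends the single-system formula of Ref. [5]; an analogue for channels appears in Ref. [14]. The trace norm of $\rho-\rho^{T_B}$ was used as a monotone in Ref. [6].

## IV. Assisted imaginarity distillation

The norm in Eq. (2) can be evaluated whenever Bob holds a qubit.

**Theorem 2.** *Let $B$ be a qubit, let $A$ have any dimension, and put $S=\operatorname{Tr}_B[\rho^{AB}(\mathbb 1\otimes\sigma_y)]$. Then*

$$
F_\to(\rho^{AB})=F_\leftrightarrow(\rho^{AB})=\frac{1+\|S\|_1}{2}. \tag{3}
$$

The proof is also in Appendix A. For two qubits, $S=(b_2\mathbb 1+\boldsymbol s\cdot\boldsymbol\sigma)/2$ with $b_2=\langle\mathbb 1\otimes\sigma_y\rangle$ and $s_k=\langle\sigma_k\otimes\sigma_y\rangle$. Hence $\|S\|_1=\max\{|b_2|,|\boldsymbol s|\}$. This recovers Theorem 2 of Ref. [7] and shows that it survives two-way communication.

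*Pure states.*—We now let both dimensions and the target be arbitrary. For a pure state $\psi^{AB}$ with marginal $\rho^B$, define

$$
\mu=\|\operatorname{Re}\rho^B\|_\infty,\qquad g=\min\Big\{\frac12,\;1-\mu\Big\}. \tag{4}
$$

We say that Bob prepares the ensemble $\{p_j,\sigma_j\}$ if, with probability $p_j$, he ends with the label $j$ and the state $\sigma_j$. The following is our main result.

**Theorem 3.** *Starting from a pure state $\psi^{AB}$, Bob can prepare $\{p_j,\sigma_j\}$ by LQRCC if and only if*

$$
\sum_jp_j\,\mathscr I_g(\sigma_j)\le g. \tag{5}
$$

*One message from Bob, followed by one bit from Alice, suffices. Condition (5) remains necessary for all non-generating instruments. It remains sufficient if $A$ is divided among any number of separated helpers, who act locally and communicate classically.*

The proof is in Appendix B. Bob first compresses his system to a qubit by a real measurement. Alice then steers this qubit to $\sqrt{1-g}\,|0\rangle\pm i\sqrt g\,|1\rangle$. For preparing states on Bob's side, $\psi^{AB}$ is therefore worth exactly this one qubit.

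Theorem 3 also fixes the trade-off between probability and fidelity. Let $P_f$ be the largest probability of reaching a target $\sigma$ with fidelity at least $f$. Let $F_p$ be the largest fidelity attainable with probability $p>0$.

**Corollary 4.** *Let $\sin^2\alpha=g$ and $\sin^2\beta=\mathscr I_g(\sigma)$ with $\alpha,\beta\in[0,\pi/4]$, and let $\gamma=\arccos\sqrt f$. Under LQRCC,*

$$
P_f=\begin{cases}1,&\beta-\gamma\le\alpha,\\[1mm] \dfrac{\sin^2\alpha}{\sin^2(\beta-\gamma)},&\text{otherwise},\end{cases}
\qquad
F_p=\begin{cases}1,&p\sin^2\beta\le\sin^2\alpha,\\[1mm] \cos^2\!\Big(\beta-\arcsin\dfrac{\sin\alpha}{\sqrt p}\Big),&\text{otherwise}.\end{cases} \tag{6}
$$

*In particular, an exact imbit is obtained with optimal probability $2g$, and $F_\leftrightarrow(\psi^{AB})=\frac12+\sqrt{g(1-g)}$. The SDP bound of Ref. [7] is exact for every pure input and every pure target on Bob's side.*

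Lemma 3 and Theorem 4 of Ref. [7] give Eq. (6) with $g$ replaced by

$$
g_\to=\frac{1-\mathscr I_c(\rho^B)}{2}. \tag{7}
$$

Their proof treats one-way protocols. The next theorem shows that this value is in general not the optimum over LQRCC.

**Theorem 5.** *For every pure state, $g_\to\le g\le2g_\to$. Moreover:*

*(a) Suppose $\mu>1/2$, and let $\Pi$ project onto the orthogonal complement of the leading eigenvector of $\operatorname{Re}\rho^B$. Then $g=g_\to$ if and only if $\Pi\rho^B\Pi$ is real.*

*(b) If $B$ is a qubit, then $g=g_\to$.*

*(c) For $1/2\le q<1$, the following qubit–qutrit states have $g=1-q=2g_\to$:*

$$
|\psi_q\rangle=\sqrt q\,|0\rangle|2\rangle+\sqrt{1-q}\,|1\rangle|\hat+\rangle. \tag{8}
$$

The proof is in Appendix C.

For $q=1/2$ the optimal protocol is easy to check. Bob applies the real instrument

$$
K_k=\tfrac1{\sqrt2}|0\rangle\langle2|+|1\rangle\langle k|,\qquad k=0,1,
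$$

which leaves the state $(|00\rangle+i^k|11\rangle)/\sqrt2$, and he announces $k$. Alice measures $\sigma_y$ if $k=0$ and $\sigma_x$ if $k=1$. In both cases Bob is left with an imbit, whose sign Alice tells him.

One-way protocols succeed on this state with probability at most $1/2$. Even $n$ copies give only $1-2^{-n}$, because $\mathscr I_c[(\rho^B)^{\otimes n}]=2^{-n}$. A single copy with two messages thus achieves what no finite number of copies achieves with one.

The usual reduction to one message [11] does not apply here. It transfers Bob's measurement to Alice at the price of a unitary on Bob's side, and that unitary need not be real.

*Mixed states.*—Outside the cases above, the problem is hard in two senses.

**Theorem 6.** *(a) For every $r\ge1$ there is a separable state of $r+1$ qubits from which an exact imbit can be obtained with certainty using $r$ messages, but not using fewer.*

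*(b) For states on $\mathbb C^n\otimes\mathbb C^{2n}$, estimating $F_\to$ or $F_\leftrightarrow$ with additive error less than $n^{-6}$ is NP-hard.*

The proof is in Appendix D. Unless P = NP, no efficiently computable expression extends Eq. (3) to all mixed states.

## V. Discussion

We have solved assisted state preparation for all pure states under unrestricted LQRCC, and deterministic assisted distillation for all states in which Bob holds a qubit. For pure states, the hierarchy from two-message protocols up to non-generating instruments collapses, while its first step, from one message to two, is strict.

There are precedents in entanglement theory. Gour and Spekkens showed that messages sent to a helper can increase the entanglement of assistance [15]. Pollock, Wang and Chitambar showed that, for three qubits, a helper can decouple without lowering the singlet conversion probability [16]. That probability, like $g$, is fixed by a largest eigenvalue.

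Our results are theoretical, and the state $\psi_{1/2}$ offers a small test case for an experiment. We leave open the probabilistic conversion of mixed states, targets shared between the parties, and the case in which Alice is also restricted to real operations.

## Appendix A: Proof of Theorems 1 and 2

After refining all instruments, each history $t$ of a protocol has a product Kraus operator $A_t\otimes B_t$.

*Upper bound.* Let $\Lambda$ be an LQRCC channel with pattern $\mathcal C$, and put

$$
W=\Lambda^\dagger(\sigma_y)=\sum_tA_t^\dagger A_t\otimes B_t^T\sigma_yB_t .
$$

Each $B_t$ is real and $\sigma_y^T=-\sigma_y$, so $W^{T_B}=-W$. Therefore

$$
2\langle\hat+|\Lambda(\rho)|\hat+\rangle-1=\operatorname{Tr}[W\rho]=\tfrac12\operatorname{Tr}[W(\rho-\rho^{T_B})].
$$

Running $\Lambda$ and then measuring $\sigma_y$ is an LOCC measurement with pattern $\mathcal C$ and $E_+-E_-=W$. This gives "$\le$" in Eq. (2).

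*Lower bound.* We use the reference-qubit simulation of Refs. [2, 7], but with a reference that carries no imaginarity. Take any LOCC measurement with pattern $\mathcal C$, and write

$$
W=E_+-E_-=\sum_ts_t\,A_t^\dagger A_t\otimes N_t,\qquad N_t=B_t^\dagger B_t,
$$

where $s_t=\pm1$ is Bob's answer.

Bob adds a qubit $C$ in the real state $\mathbb 1/2$ and replaces each of his Kraus operators $K$ by

$$
\hat K=K\otimes\pi_++K^*\otimes\pi_- .
$$

This matrix is real. The replacement respects products and completeness relations, so the result is an LQRCC protocol with the same pattern. At the end Bob applies $\sigma_z$ to $C$ if $s_t=-1$, and outputs $C$.

Since $\hat B_t^\dagger(\mathbb 1\otimes\sigma_y)\hat B_t=N_t\otimes\pi_+-N_t^T\otimes\pi_-$, the output satisfies

$$
\langle\sigma_y\rangle=\tfrac12\sum_ts_t\operatorname{Tr}\big[\rho\,A_t^\dagger A_t\otimes(N_t-N_t^T)\big]=\tfrac12\operatorname{Tr}[W(\rho-\rho^{T_B})].
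$$

This proves Theorem 1. ∎

If $B$ is a qubit, expanding in its Pauli basis gives $\rho-\rho^{T_B}=S\otimes\sigma_y$. Every $\|\cdot\|_{\mathcal C}$ is bounded by the trace norm, so $F_\leftrightarrow\le(1+\|S\|_1)/2$.

To attain this value, Alice measures the projector onto the negative eigenspace of $S$, and Bob applies $\sigma_z$ if that outcome occurs. His qubit then has $\langle\sigma_y\rangle=\|S\|_1$. This proves Theorem 2. ∎

## Appendix B: Proof of Theorem 3 and Corollary 4

Put $\bar\sigma=\bigoplus_jp_j\sigma_j$. The root fidelity is additive over direct sums, so

$$
\mathscr I_g(\bar\sigma)=\sum_jp_j\mathscr I_g(\sigma_j). \tag{B1}
$$

*Necessity.* Suppose that a non-generating instrument $\{\mathcal E_j\}$ prepares the ensemble. The channel $\Lambda=\bigoplus_j\mathcal E_j$ maps $\psi$ to $\bar\sigma$ and maps QR states to real states.

Let $|e\rangle$ be a real unit eigenvector of $\operatorname{Re}\rho^B$ with eigenvalue $\mu$. Because $|e\rangle$ is real, $\langle e|\rho^B|e\rangle=\mu$. Hence $|a\rangle=(\mathbb 1\otimes\langle e|)|\psi\rangle/\sqrt\mu$ is a unit vector. The state $\omega=|a\rangle\langle a|\otimes|e\rangle\langle e|$ is QR, and $F(\psi,\omega)=\mu$. By (F1) and monotonicity of the fidelity,

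$$
1-\mathscr I_g(\bar\sigma)\ge F\big(\Lambda(\psi),\Lambda(\omega)\big)\ge\mu .
$$

Together with $\mathscr I_g\le1/2$ and Eq. (B1), this gives Eq. (5).

*Sufficiency.* If $g=0$, every target that occurs is real, and Bob prepares the ensemble himself. Assume $g>0$.

**Step 1: Bob compresses to a qubit.** We apply Nielsen's construction [17] to $R=\operatorname{Re}\rho^B$ in place of $\rho^B$. Since $\mu\le1-g<1$, the state $R$ has rank at least two, and its vector of nonzero eigenvalues is majorized by $(1-g,g,0,\dots,0)$. It is therefore a convex combination of permutations of the latter vector [18]. In other words,

$$
R=\sum_kq_k\,O_kDO_k^T,\qquad D=\operatorname{diag}(1-g,g),
$$

where $q_k$ are probabilities and the two columns of each $O_k$ are orthonormal real eigenvectors in the support of $R$. Define the real operators

$$
K_k=\sqrt{q_k}\,D^{1/2}O_k^TR^{-1/2},
$$

with the inverse taken on the support.

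Then $\sum_kK_k^TK_k$ is the projector onto the support of $R$. That support contains the support of $\rho^B$, because $\rho^B\le2R$. The $K_k$ can thus be completed to a real instrument whose additional outcome never occurs. Since $K_k$ is real,

$$
\operatorname{Re}(K_k\rho^BK_k^T)=K_kRK_k^T=q_kD .
$$

Bob applies this instrument and announces $k$. For every outcome the joint state is pure, and Bob holds a qubit with

$$
\langle\sigma_z\rangle=1-2g,\qquad\langle\sigma_x\rangle=0. \tag{B2}
$$

**Step 2: the helpers measure.** We use the fact that every traceless complex matrix has zero diagonal in some orthonormal basis [19], in the manner of Ref. [20].

Let $A=A_1\cdots A_m$, where $m=1$ for a single Alice. On Bob's qubit define

$$
N=\sigma_z-(1-2g)\mathbb 1+i\sigma_x .
$$

Taking real and imaginary parts shows that Eq. (B2) is equivalent to $\langle N\rangle=0$.

Suppose that the current state $\phi$ of $A_l\cdots A_mB$ is pure and has $\langle N\rangle=0$. Then the operator

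$$
T=\operatorname{Tr}_{A_{l+1}\cdots A_mB}[(\mathbb 1\otimes N)\phi]
$$

on $A_l$ is traceless. Helper $l$ measures in a basis $\{|a_n\rangle\}$ with $\langle a_n|T|a_n\rangle=0$ for all $n$, and announces the outcome. The number $\langle a_n|T|a_n\rangle$ is the probability of outcome $n$ times the conditional value of $\langle N\rangle$. So for every outcome that occurs, the remaining state is pure and again has $\langle N\rangle=0$.

After the last helper has measured, Bob's qubit is pure and satisfies Eq. (B2). Up to a phase, it is $\sqrt{1-g}\,|0\rangle\pm i\sqrt g\,|1\rangle$. The sign is determined by the outcomes, and a single Alice needs to send only this sign. Bob corrects it with $\sigma_z$.

**Step 3: Bob converts locally.** His pure state now has $\mathscr I_g=g$. By Eqs. (5) and (B1) and fact (F2), a real operation turns it into $\bar\sigma$. He then measures the block label. ∎

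*Proof of Corollary 4.* Bob can output a real state on failure. By Theorem 3, a state $\sigma'$ is therefore obtainable with probability $p$ if and only if $p\,\mathscr I_g(\sigma')\le g$. By (F3), fidelity at least $f$ is attainable with probability $p$ if and only if

$$
p\sin^2\max\{\beta-\gamma,0\}\le\sin^2\alpha .
$$

Solving for the largest $p$, or for the smallest $\gamma$, gives Eq. (6). The imbit is the case $\beta=\pi/4$.

The SDP in Theorem 1 of Ref. [7] is an upper bound on $F_p$. It maximizes the fidelity with the target, at success probability $p$, over completely positive trace-nonincreasing maps $\mathcal E:AB\to A'B'$ whose Choi matrix is invariant under $T_{BB'}$. Such maps obey $\mathcal E(X^{T_B})=\mathcal E(X)^{T_{B'}}$.

QR states are invariant under $T_B$, so $\operatorname{Tr}_{A'}\circ\,\mathcal E$ sends them to real matrices. Adding the failure outcome

$$
X\mapsto[\operatorname{Tr}X-\operatorname{Tr}\mathcal E(X)]\,|0\rangle\langle0|
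$$

gives a non-generating instrument, to which Eq. (5) applies. Discarding $A'$ cannot lower the fidelity with a target on Bob's side. The SDP value is thus at most $F_p$, and hence equal to it. ∎

## Appendix C: Proof of Theorem 5

Write $\rho=\rho^B$. Up to a phase, any vector can be written as $\phi=u+iv$ with $u,v$ real and orthogonal and $\|u\|\ge\|v\|$. Then

$$
|\phi^T\phi|=\|u\|^2-\|v\|^2,\qquad \operatorname{Re}(\phi\phi^\dagger)=uu^T+vv^T. \tag{C1}
$$

For unit vectors this gives $|\phi^T\phi|=2\|\operatorname{Re}(\phi\phi^\dagger)\|_\infty-1$. By (F4),

$$
\frac{1+\mathscr I_c(\rho)}2=\min\sum_jp_j\|\operatorname{Re}(\phi_j\phi_j^\dagger)\|_\infty\ \ge\ \mu. \tag{C2}
$$

Since also $\mathscr I_c\ge0$, we obtain $g_\to\le g$.

For the other inequality, let $VV^\dagger=\rho$. The matrix $V^TV$ is symmetric, so Takagi's factorization provides a unit vector $x$ for which $\phi=Vx$ has $|\phi^T\phi|=\lambda_1$. Decompose $\phi$ as in Eq. (C1), and let $\hat u$ be a real unit vector along $u$. Then

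$$
\lambda_1\le\|u\|^2=|\hat u^TVx|^2\le\hat u^T\rho\,\hat u\le\mu .
$$

Hence $\mathscr I_c\le\mu$, and $2g_\to\ge1-\mu\ge g$.

*(a)* For $\mu>1/2$ the leading eigenvalue of $\operatorname{Re}\rho$ is simple. Let $e$ be a real unit eigenvector for it, so that $\Pi=\mathbb 1-ee^T$.

If $g=g_\to$, then Eq. (C2) is an equality. For an optimal decomposition, $e$ must then be a leading eigenvector of every $\operatorname{Re}(\phi_j\phi_j^\dagger)$. Choose phases so that $c_j=e^T\phi_j>0$. The vector $\operatorname{Re}(\phi_j\phi_j^\dagger)e=c_j\operatorname{Re}\phi_j$ is proportional to $e$, so $\Pi\phi_j$ is purely imaginary. It follows that $\Pi\rho\Pi$ is real.

Conversely, suppose that $\Pi\rho\Pi$ is real. The vector $\Pi\rho e$ is purely imaginary, because $\Pi(\operatorname{Re}\rho)e=0$. With the unitary $U=ee^T-i\Pi$, the state $\tilde\rho=U\rho U^\dagger$ is therefore real. Taking $V=U^\dagger\sqrt{\tilde\rho}$ gives

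$$
V^TV=\sqrt{\tilde\rho}\,(ee^T-\Pi)\sqrt{\tilde\rho}.
$$

This real symmetric matrix has at most one positive eigenvalue, and its trace is $2\mu-1>0$. So $\lambda_1-\sum_{j>1}\lambda_j=2\mu-1$, which means $g_\to=g$.

*(b)* For a qubit with $\mu>1/2$, the projector $\Pi$ is real and has rank one, so (a) applies. If $\mu=1/2$, then $\rho$ is a mixture of $\pi_+$ and $\pi_-$, and (F4) gives $g_\to=1/2=g$.

*(c)* Here $\operatorname{Re}\rho=\operatorname{diag}\big(\frac{1-q}2,\frac{1-q}2,q\big)$, so $g=1-q$. The matrix $V$ with columns $\sqrt q\,|2\rangle$ and $\sqrt{1-q}\,|\hat+\rangle$ has $V^TV=\operatorname{diag}(q,0)$. Thus $\mathscr I_c=q$ and $g_\to=(1-q)/2$. Taking tensor powers of $V$ also gives $\mathscr I_c(\rho^{\otimes n})=q^n$. ∎

## Appendix D: Proof of Theorem 6

*(a) Number of messages.* The argument follows the orthogonality-preservation method that Xin and Duan used to bound rounds in state discrimination [21].

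Take qubits $Q_1,\dots,Q_r$ owned alternately by the two parties, with $Q_r$ owned by Alice. Let $H=(\sigma_z+\sigma_x)/\sqrt2$ and $J=(\sigma_z-\sigma_x)/\sqrt2$, and define

$$
Z_1=\sigma_z,\qquad
Z_t=\frac{\mathbb 1+Z_{t-1}}2\otimes\sigma_z+\frac{\mathbb 1-Z_{t-1}}2\otimes\sigma_x=\frac{\mathbb 1\otimes H+Z_{t-1}\otimes J}{\sqrt2}.
$$

The product vectors $|x_1\rangle\otimes H^{x_1}|x_2\rangle\otimes\dots\otimes H^{x_{r-1}}|x_r\rangle$ form an eigenbasis of $Z_r$, with eigenvalues $(-1)^{x_r}$.

Give Bob one more qubit $C$, and consider the separable state

$$
\rho_r=2^{-(r+1)}(\mathbb 1+Z_r\otimes\sigma_y).
$$

With $r$ messages, the parties measure and announce $x_1,\dots,x_r$ in turn. Bob then applies $\sigma_z^{x_r}$ to $C$ and holds $|\hat+\rangle$.

Conversely, suppose that $\Lambda(\rho_r)=\pi_+$. The operator $W=\Lambda^\dagger(\sigma_y)$ is traceless, because $W^{T_B}=-W$. It also satisfies $\|W\|_\infty\le1$ and $\operatorname{Tr}[W\rho_r]=1$. These conditions force $W=Z_r\otimes\sigma_y$. If Bob prepares $C$ in $|\hat+\rangle$ himself, we obtain an LOCC protocol with the same messages in which he measures $Z_r$ exactly. We show that this needs $r$ messages.

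*Claim.* An operator on one party's qubits that commutes with $Z_r$ is a function of $\sigma_z^{(1)}$. It is a multiple of $\mathbb 1$ if that party does not own $Q_1$.

To prove the claim, expand the recursion. This writes $Z_r$ as a combination, with positive coefficients, of

$$
\Gamma_1=\sigma_z^{(1)}J_2\cdots J_r,\qquad\Gamma_t=H_tJ_{t+1}\cdots J_r\quad(2\le t\le r).
$$

Each $\Gamma_t$ is the product of a factor belonging to Alice and a factor belonging to Bob. For either party, the $r$ factors are distinct tensor products of $\mathbb 1$, $H$, $J$ (or $\sigma_z$ on $Q_1$), and so are linearly independent. A local operator that commutes with $Z_r$ therefore commutes with all the factors on its own side.

For a qubit $Q_t$ on that side with $t\ge2$, these factors include $H_tJ_{t+2}J_{t+4}\cdots$ and $J_tJ_{t+2}J_{t+4}\cdots$. Descending in $t$, the operator commutes with $H_t$ and $J_t$, which generate all operators on $Q_t$. For the owner of $Q_1$, the factor of $\Gamma_1$ then gives commutation with $\sigma_z^{(1)}$. This proves the claim.

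We now use induction on $r$. At least one message is always needed, since $Z_r$ acts nontrivially on Alice's qubit $Q_r$. This settles $r=1$.

Let $r\ge2$. We may postpone the actions of the first receiver until the first message has arrived. Let $K\neq0$ be a Kraus operator applied by the sender before that message. Then $K^\dagger K\otimes\mathbb 1$ is the sum of the effects of all histories that begin with $K$. Each such effect is supported in an eigenspace of $Z_r$, because the measurement is exact. By the claim, $K^\dagger K$ is a function of $\sigma_z^{(1)}$.

Choose a value $x_1$ on which this function is nonzero, and let the owner of $Q_1$ prepare it in $|x_1\rangle$. On such inputs $K$ is proportional to an isometry, which the sender can apply deterministically and without sending anything. The rest of the protocol then measures $Z_{r-1}$ on $Q_2\cdots Q_r$, up to the local unitary $H^{x_1}$ on $Q_2$, with one message fewer. By induction it uses at least $r-1$ messages. ∎

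*(b) Hardness.* We adapt the reduction from CLIQUE to optimization over product vectors that is used for the separability problem [22].

Consider a graph with $n$ vertices, edge set $\mathsf E$ and clique number $\kappa$, and an integer $k$ with $3\le k\le n$. Deciding whether $\kappa\ge k$ is NP-hard. Define

$$
X_{jl}=|j\rangle\langle l|+|l\rangle\langle j|,\qquad G=\sum_{\{j,l\}\in\mathsf E}X_{jl}\otimes X_{jl}.
$$

The Motzkin–Straus theorem [23] states that $\sum_{\mathsf E}x_jx_l\le\frac12(1-1/\kappa)$ whenever $x_j\ge0$ and $\sum_jx_j\le1$. For unit vectors $a,b$, the choice $x_j=|a_j||b_j|$ gives

$$
\langle a,b|G|a,b\rangle\le2(1-1/\kappa). \tag{D1}
$$

Put $c=2\big(1-\frac1{k-1}\big)$ and $Y=c\mathbb 1-G$. Then $Y^{T_B}=Y$, $\operatorname{Tr}Y=cn^2$, and $\|Y\|_\infty\le2+|\mathsf E|\le n^2$. Hence

$$
\rho=\frac1{2n^2}\Big(\mathbb 1+\frac{Y\otimes\sigma_y}{n^2}\Big)
$$

is a state on $\mathbb C^n\otimes\mathbb C^{2n}$, with the extra qubit on Bob's side. It can be written down in polynomial time. By Theorem 1,

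$$
F_{\mathcal C}(\rho)=\frac12+\frac{\|Y\otimes\sigma_y\|_{\mathcal C}}{4n^4}.
$$

Suppose $\kappa<k$. By Eq. (D1), $Y$ is nonnegative on product vectors. For positive operators $M$ of Alice and $N$ of Bob we then have $\operatorname{Tr}[(M\otimes N)(Y\otimes\pi_\pm)]\ge0$, and so

$$
\big|\operatorname{Tr}[(M\otimes N)(Y\otimes\sigma_y)]\big|\le\operatorname{Tr}[(M\otimes N)(Y\otimes\mathbb 1)].
$$

Summing over the histories of any LOCC measurement gives $\|Y\otimes\sigma_y\|_{\mathcal C}\le2cn^2$. Therefore

$$
F_\to\le F_\leftrightarrow\le\frac12+\frac c{2n^2}.
$$

Suppose instead $\kappa\ge k$, and let $b$ be the uniform superposition over a $k$-clique. Then

$$
\langle b,b|Y|b,b\rangle=-\frac2{k(k-1)}\le-\frac2{n^2}.
$$

The observable $(\mathbb 1-2|b,b\rangle\langle b,b|)\otimes\sigma_y$ can be measured with one message from Alice. It gives $\|Y\otimes\sigma_y\|_\to\ge2cn^2+8/n^2$, and therefore

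$$
F_\leftrightarrow\ge F_\to\ge\frac12+\frac c{2n^2}+\frac2{n^6}.
$$

An estimate of either fidelity with error less than $n^{-6}$ distinguishes the two cases. ∎
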